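\documentclass{amsart}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\HH}{\mathbf H}
\newcommand{\ZZ}{\mathbf Z}

\begin{document}

\title{The Distribution of Hecke Eigenvalues without the Trace Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Conrey, Duke and Farmer, and of
Serre, on the distribution of the eigenvalues of $T_p$ on cusp forms of
large weight for the full modular group. The same argument gives the
Sato--Tate limit as $p\to\infty$. The trace formula is replaced by one
pointwise estimate and Fatou's lemma.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $k\ge16$ be even, and let $S_k$ be the finite set of cuspidal Hecke
eigenforms of weight $k$ for $\Gamma=SL_2(\ZZ)$, written as
\[
f(z)=\sum_{n=1}^\infty a_f(n)\,n^{(k-1)/2}e^{2\pi inz},\qquad a_f(1)=1 .
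\]
For a prime $p$ the coefficients obey the Hecke relation
\[
a_f(p^{j+1})=a_f(p)a_f(p^j)-a_f(p^{j-1})\qquad(j\ge1),
\]
and by Deligne's bound $a_f(p)=2\cos\theta_f(p)$ for an angle
$\theta_f(p)\in[0,\pi]$.

We are concerned with these angles as $f$ runs through $S_k$. They are
said to become uniformly distributed for a measure $\mu$ if
\begin{equation}\label{ud}
\frac1{\#S_k}\sum_{f\in S_k}g(\theta_f(p))\longrightarrow\int_0^\pi g\,d\mu
\end{equation}
for every continuous function $g$ on $[0,\pi]$. The measures that occur
are the $p$-adic Plancherel measure and the Sato--Tate measure,
\[
d\mu_p=\frac2\pi\,
\frac{(1+\frac1p)\sin^2\theta}{(1-\frac1p)^2+\frac4p\sin^2\theta}\,d\theta,
\qquad
d\mu_\infty=\frac2\pi\sin^2\theta\,d\theta .
\]

\begin{theorem}
Fix a prime $p$ and let $k\to\infty$. Then the angles $\theta_f(p)$,
$f\in S_k$, become uniformly distributed for $\mu_p$.
\end{theorem}

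This is due to Conrey, Duke and Farmer \cite{CDF} and to Serre
\cite{Ser}, who also lets the level vary. Sarnak \cite{Sar} had earlier
treated Maass forms.

\begin{theorem}
Let the prime $p$ and the weight $k$ tend to infinity with
$\log k/\log p\to\infty$. Then the angles $\theta_f(p)$, $f\in S_k$,
become uniformly distributed for $\mu_\infty$.
\end{theorem}

This contains Theorem 2 of \cite{CDF}, where $k>e^p$. The wider range is
not new: it follows from the moment estimate in that paper, and the same
growth condition appears in Nagoshi \cite{N}.

The proofs in \cite{CDF} and \cite{Ser} quote the Eichler--Selberg trace
formula, and most of the work lies in that formula. Its analytic proof
\cite{Z} starts from the identity in Lemma~1 below and integrates it over
a fundamental domain. The elliptic, hyperbolic and parabolic terms are
evaluated separately, and convergence at the cusp needs care. The
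algebraic proof of Popa and Zagier \cite{PZ} uses the Eichler--Shimura
isomorphism and a specially constructed Hecke element. Another route,
taken in the level aspect by Sarnak and Zubrilina \cite{SZ}, removes the
weights from the Petersson formula by means of symmetric square
$L$-functions. The proof given here involves no conjugacy classes, class
numbers, Kloosterman sums or $L$-functions, and it needs no estimate that
is uniform near the cusp. It proves the two Theorems in full, although
unlike those methods it supplies no error term.

The idea is to give each $f$ the weight $y^k|f(z)|^2/\langle f,f\rangle$,
where $z=x+iy$ is a fixed generic point. The weighted sum of the $a_f(n)$
is a sum of $k$th powers, one for each integer matrix of determinant $n$.
Only the scalar matrices fix $z$, and only their terms survive as
$k\to\infty$. We then remove the weights by integrating over $z$. For
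$g\ge0$, Fatou's lemma gives the lower bound in \eqref{ud}, and since both
sides are averages against probability measures, the upper bound follows.

The ingredients have precedents. Lemma~1 goes back to Petersson
(see \cite{Z}), and Lemma~3 is the Chebyshev calculation of \cite{CDF}
and \cite{Ser}; we include proofs of both. For $n=1$, asymptotics of the
kernel were used to study mass equidistribution by Cogdell and Luo
\cite{CL} and by Sun and Zhang \cite{SuZ}. Ramacher and Wakatsuki
\cite{RW} derive Plancherel equidistribution on compact quotients from
kernel asymptotics. Kowalski, Saha and Tsimerman \cite{KST} let
$k\to\infty$ termwise in a Poincar\'e series as a substitute for the
Petersson formula, which leads to weighted equidistribution. Finally,
Miller \cite{M} and Lindenstrauss and Venkatesh \cite{LV} prove Weyl's law
by matching a lower bound, obtained from the positivity of a kernel, with
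a known upper bound. What we add is the observation that these ideas give
the unweighted Theorems directly, the upper bound being just
$\#S_k\le k/12$.

\section{Initial Lemmas}

Let $\HH$ be the upper half-plane, $dv=y^{-2}dx\,dy$, and $F$ the standard
fundamental domain for $\Gamma$. Let $M_n$ be the set of integer matrices
$\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of
determinant $n\ge1$, and put
$(h|\gamma)(z)=n^{k/2}(cz+d)^{-k}h(\gamma z)$. We use the following
textbook facts (see \cite{L}). The set $S_k$ is an orthogonal basis of the
cusp forms of weight $k$ for
$\langle f_1,f_2\rangle=\int_F f_1\overline{f_2}\,y^k\,dv$. Each
$f\in S_k$ has $y^{k/2}f$ bounded, and
\begin{equation}\label{hecke}
\sum_{\gamma\in\Gamma\backslash M_n}f|\gamma=\sqrt n\,a_f(n)f .
\end{equation}
Also $v(F)=\pi/3$ and $1\le\#S_k\le k/12$.

Our weights are
\[
w_f(z)=\frac{y^k|f(z)|^2}{\langle f,f\rangle},
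\qquad\text{so that}\qquad w_f\ge0,\quad\int_F w_f\,dv=1 .
\]

\begin{lemma}
For $n\ge1$ and $z\in\HH$,
\[
\sum_{f\in S_k}a_f(n)w_f(z)
=\frac{k-1}{8\pi\sqrt n}\sum_{\gamma\in M_n}R_\gamma^{\,k},
\qquad\text{where}\quad
R_\gamma=\frac{2iy\sqrt n}{az+b-\bar z(cz+d)} .
\]
\end{lemma}

\begin{proof}
Fix $\tau\in\HH$ with imaginary part $t$, and put
\[
h(z)=\Bigl(\frac{2i}{z-\bar\tau}\Bigr)^k,\qquad
P=\sum_{\gamma\in\Gamma}h|\gamma .
\]
In the coordinate $u=(z-\tau)/(z-\bar\tau)$ on the unit disc, with
Euclidean area element $d^2u$,
\[
(yt)^{k/2}|h(z)|=(1-|u|^2)^{k/2},\qquad dv=4(1-|u|^2)^{-2}\,d^2u .
\]
Thus $y^{k/2}h$ is integrable on $\HH$. By unfolding, the series for
$y^{k/2}P$ converges absolutely in $L^1$ on $F$ and on each translate of
$F$. The terms of $P$ are holomorphic, so $P$ converges absolutely and
locally uniformly, and $P|\gamma=P$ for $\gamma\in\Gamma$. Its Fourier
coefficients $c_m$ satisfy
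\[
\int_1^\infty|c_m|e^{-2\pi my}y^{k/2-2}\,dy\le\int_F y^{k/2}|P|\,dv<\infty,
\]
so $c_m=0$ for $m\le0$, and $P$ is a cusp form.

For $f\in S_k$, unfold and apply the mean value property to the
holomorphic function $f/h$ on circles about $u=0$. Since $h(\tau)=t^{-k}$,
\[
\langle f,P\rangle=2\int_{\HH}f\,\bar h\,y^k\,dv
=\frac8{t^k}\int_{|u|<1}\frac fh\,(1-|u|^2)^{k-2}\,d^2u
=\frac{8\pi}{k-1}f(\tau).
\]
Expanding $P$ in the basis $S_k$ and using \eqref{hecke}, we get
\[
\sum_{\gamma\in M_n}h|\gamma
=\sum_{\gamma\in\Gamma\backslash M_n}P|\gamma
=\frac{8\pi\sqrt n}{k-1}\sum_{f\in S_k}
a_f(n)\frac{\overline{f(\tau)}}{\langle f,f\rangle}\,f .
\]
Now evaluate at $z=\tau$ and multiply by $y^k$.
\end{proof}

The next Lemma takes the place of the trace formula. Put
$\rho(n)=n^{-1/2}$ if $n$ is a square, and $\rho(n)=0$ otherwise.

\begin{lemma}
For almost every $z\in\HH$ we have, for all $k$ and $n$,
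\[
\sum_{f\in S_k}a_f(n)w_f(z)=\frac{k-1}{4\pi}\rho(n)+O(n^6),
\]
with an implied constant depending only on $z$.
\end{lemma}

\begin{proof}
For almost every real $x$ there is a $\kappa>0$ such that
\begin{equation}\label{dio}
|qx-m|\ge\kappa/q^2\qquad\text{for all integers $m$ and $q\ne0$}.
\end{equation}
Indeed, for a given $\kappa$ the $x$ modulo $1$ that fail this have
measure at most $\sum_{q\ge1}2\kappa/q^2$, which tends to $0$ with
$\kappa$. Fix $z=x+iy$ with such an $x$.

Scalar matrices occur in $M_n$ only when $n$ is a square. There are then
two, each with $R_\gamma^k=1$, and in Lemma~1 they give the main term.

Now let $\gamma\in M_n$ be nonscalar, and let $\|\gamma\|$ be the largest
absolute value of its entries. Move $z$ to $i$ by setting
\[
\begin{pmatrix}A&B\\C&D\end{pmatrix}
=\begin{pmatrix}y&x\\0&1\end{pmatrix}^{-1}\gamma
\begin{pmatrix}y&x\\0&1\end{pmatrix}
=\begin{pmatrix}a-cx&\bigl(b+(a-d)x-cx^2\bigr)/y\\cy&d+cx\end{pmatrix}.
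\]
The denominator of $R_\gamma$ is $y(B-C)+iy(A+D)$, and $AD-BC=n$, so
\[
4n|R_\gamma|^{-2}=2n+A^2+B^2+C^2+D^2=4n+(A-D)^2+(B+C)^2 .
\]
Conjugation is an invertible linear map, so the first expression gives
$|R_\gamma|^2\ll n/\|\gamma\|^2$.

In the second expression $A-D=a-d-2cx$. If $c\ne0$ then
$|A-D|\ge\kappa/(4c^2)$ by \eqref{dio}. If $c=0$ and $a\ne d$ then
$|A-D|\ge1$. If $c=0$ and $a=d$ then $b\ne0$, and $|B+C|\ge1/y$. In every
case $|R_\gamma|^{-2}-1\gg1/(n\|\gamma\|^4)$, and Bernoulli's inequality
gives
\[
|R_\gamma|^{-(k-10)}\ge\Bigl(\frac k2-5\Bigr)\bigl(|R_\gamma|^{-2}-1\bigr)
\gg\frac k{n\|\gamma\|^4}.
\]
Combining the two bounds,
\[
|R_\gamma|^k=|R_\gamma|^{10}\,|R_\gamma|^{k-10}
\ll\frac{n^5}{\|\gamma\|^{10}}\cdot\frac{n\|\gamma\|^4}{k}
=\frac{n^6}{k\|\gamma\|^6}.
\]
The sum of $\|\gamma\|^{-6}$ over all nonzero $\gamma\in\ZZ^4$ converges,
so the nonscalar matrices contribute $O(n^6)$ in Lemma~1.
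\end{proof}

It remains to recognize the main term as an integral against $\mu_p$.
Let $X_j(\theta)=\sin((j+1)\theta)/\sin\theta$, a polynomial of degree $j$
in $\cos\theta$.

\begin{lemma}
For $p$ prime and $j\ge0$,
\[
X_j(\theta_f(p))=a_f(p^j)\qquad\text{and}\qquad
\int_0^\pi X_j\,d\mu_p=\rho(p^j).
\]
In particular $\mu_p$ has total mass $1$.
\end{lemma}

\begin{proof}
We have $X_0=1$, $X_1=2\cos\theta$ and $X_{j+1}=X_1X_j-X_{j-1}$, so the
Hecke relation gives the first formula. Summing a geometric series,
\[
\sum_{m=0}^\infty\frac{\sin((2m+1)\theta)}{p^m}
=\operatorname{Im}\frac{e^{i\theta}}{1-e^{2i\theta}/p}
=\frac{(1+\frac1p)\sin\theta}{(1-\frac1p)^2+\frac4p\sin^2\theta}.
\]
Hence
\[
\int_0^\pi X_j\,d\mu_p=\sum_{m=0}^\infty\frac1{p^m}\cdot\frac2\pi
\int_0^\pi\sin((j+1)\theta)\sin((2m+1)\theta)\,d\theta=\rho(p^j),
\]
by the orthogonality of the sines.
\end{proof}

\section{Proof of the Theorems}

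We treat the two Theorems together. Let $(k,p)$ run through a sequence as
in Theorem~1 or Theorem~2, and put $\mu=\mu_p$ or $\mu=\mu_\infty$
accordingly. In both cases $p^N/k\to0$ for every fixed $N$, and the
density of $\mu_p$ tends uniformly to that of the probability
measure $\mu$.

\begin{proposition}
Along such a sequence, \eqref{ud} holds whenever $g$ is a real polynomial
in $\cos\theta$.
\end{proposition}

\begin{proof}
Write $E(g)$ for the left side of \eqref{ud}. If $g$ has degree $J$, it is
a linear combination of $X_0,\dots,X_J$. So Lemmas~2 and~3 give, for
almost every $z$,
\[
G_{k,p}(z):=\frac{12}k\sum_{f\in S_k}g(\theta_f(p))\,w_f(z)
=\frac3\pi\,\frac{k-1}k\int_0^\pi g\,d\mu_p
+O_{z,g}\Bigl(\frac{p^{6J}}k\Bigr),
\]
and this tends to $\frac3\pi\int_0^\pi g\,d\mu$.

Suppose first that $g\ge0$ on $[0,\pi]$, so that $G_{k,p}\ge0$. Since
$\#S_k\le k/12$ and $\int_Fw_f\,dv=1$, we have
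$E(g)\ge\int_FG_{k,p}\,dv$. By Fatou's lemma,
\[
\liminf E(g)\ge v(F)\cdot\frac3\pi\int_0^\pi g\,d\mu=\int_0^\pi g\,d\mu .
\]
Adding a constant to $g$ adds the same constant to both sides of this
inequality. It therefore holds for every real polynomial $g$ in
$\cos\theta$, whatever its sign. Applied to $-g$ it gives
$\limsup E(g)\le\int_0^\pi g\,d\mu$.
\end{proof}

By the Weierstrass approximation theorem, every continuous function on
$[0,\pi]$ is a uniform limit of polynomials in $\cos\theta$. Hence
\eqref{ud} holds for all continuous $g$, which proves Theorems~1 and~2.

\end{document}
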